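# A short proof of homogenization for space-time dependent and degenerate random flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rhodes's invariance principle and homogenization theorem for diffusions with space-time stationary, possibly degenerate coefficients, under arbitrary power scalings of time and space. The Laplace transform of the diffusion solves a fixed point equation for a strict contraction, in which the scale parameter appears only through an explicit $2\times2$ matrix. The pointwise limit of this matrix gives the theorem in the three scaling regimes at once. The original bounds on the time derivatives of the coefficients are not needed.

**Résumé.** Nous donnons une preuve courte du principe d'invariance et du théorème d'homogénéisation de Rhodes. Un seul argument de point fixe couvre les trois régimes d'échelle.

## 1. Introduction

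Fix $\alpha,\beta>0$. This note concerns the limit $\varepsilon\to0$ of the diffusion in $\mathbb R^n$

$$X_t^{\varepsilon,\omega}=x+\varepsilon^{-\beta}\int_0^t b\Big(\frac r{\varepsilon^\alpha},\frac{X_r^{\varepsilon,\omega}}{\varepsilon^\beta},\omega\Big)\mathrm dr+\int_0^t\sigma\Big(\frac r{\varepsilon^\alpha},\frac{X_r^{\varepsilon,\omega}}{\varepsilon^\beta},\omega\Big)\mathrm dB_r\tag{1}$$

and of the solution $z_{\varepsilon,\omega}(x,t)$ of

$$\partial_tz=\tfrac12\operatorname{trace}(a\,\partial_x^2z)+\varepsilon^{-\beta}b\cdot\partial_xz+(\varepsilon^{-\beta}c+d)z,\qquad z(\cdot,0)=f.\tag{2}$$

In (2), $a=\sigma\sigma^*$ and all coefficients are evaluated at $(t/\varepsilon^\alpha,x/\varepsilon^\beta,\omega)$. They are stationary and ergodic in time and space. The drift is such that the generator of (1) is

$$\tfrac12e^{2V}\operatorname{div}_x\big(e^{-2V}(a+H)\,\partial_x\big),\tag{3}$$

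with $H$ antisymmetric and $V$ independent of time. The matrix $a$ may degenerate, but it is comparable to a time independent matrix $\tilde a$. Rhodes [15, 16] proved that (1) converges to a Brownian motion and that (2) converges to an equation

$$\partial_t\bar z=\tfrac12\operatorname{trace}(A\,\partial_x^2\bar z)+C\cdot\partial_x\bar z+U\bar z,\qquad\bar z(\cdot,0)=f,\tag{4}$$

whose constant coefficients depend on $(\alpha,\beta)$ only through the sign of $\alpha-2\beta$.

Under uniform ellipticity, results of this kind go back to [1] for periodic media. For random media see [11] and, more recently, [7]. To our knowledge, [15, 16] contain the only proof for the present degenerate setting. It follows the martingale method of Kipnis and Varadhan [9]. It constructs correctors and estimates their time derivatives, then proves their convergence by weak compactness and an iterated perturbation argument. It further requires an Itô formula for these non-smooth functions, an ergodic theorem for the environment, the martingale central limit theorem, the Garsia–Rodemich–Rumsey inequality and a Girsanov transform. The case $\alpha=2\beta$ is treated separately.

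The proof below uses none of these steps. We study the exponential moments of (1) through a semigroup on the medium. If $u$ is the resolvent of this semigroup applied to the constant $1$, then a vector $\Phi_\varepsilon$ made of $u$ and its rescaled gradient satisfies
$$\Phi_\varepsilon=\Gamma_\varepsilon(\mathcal K\Phi_\varepsilon+e).$$
Here $\mathcal K$ is a strict contraction, and neither $\mathcal K$ nor $e$ depends on $\varepsilon$. The operator $\Gamma_\varepsilon$ is an explicit spectral multiplier of norm at most one. It converges by dominated convergence, and so $\Phi_\varepsilon$ converges too.

Several ingredients are borrowed.

- The joint spectral resolution of the time derivative and of the operator built on $\tilde a$ is Rhodes's idea, as is the perturbation around that operator. He also uses vanishing viscosity.
- Writing the coefficient matrix as the identity minus a strict contraction, and summing a Neumann series, is the method of Conlon and Naddaf [3]; see also [13]. Conlon and Fahim [2] apply it to the averaged solution of uniformly elliptic parabolic equations on the lattice, in the diffusive scaling. Theirs is the closest earlier argument. The related Schur complement viewpoint is discussed in [6].
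- Deducing limit theorems from the strong convergence of uniformly bounded, suitably conjugated resolvents is in the spirit of Horváth, Tóth and Vető [8].
- The energy estimate with exponential weights is Davies's method [5], and a related bound gives tightness in [16]. The passage from resolvents to semigroups is the Trotter–Kato argument.

What we add is the single contraction acting on $u$ and its gradient together. It absorbs the singular potential, the ergodic theorem and the three regimes.

Section 2 states the results. Section 3 derives the resolvent equation and Section 4 passes to the limit in it. Sections 5 and 6 deduce the two theorems. No result of [15, 16] is used.

## 2. Notations, setup and main results

**Definition 2.1.** A random medium is a probability space $(\Omega,\mathcal G,\mu)$ with a jointly measurable, stochastically continuous, measure preserving and ergodic action $(\tau_{t,x})$ of $\mathbb R\times\mathbb R^n$.

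The *realizations* of a function $\varphi$ on $\Omega$ are the maps $(t,x)\mapsto\varphi(t,x,\omega)=\varphi(\tau_{t,x}\omega)$. We write $D_t$ and $D=(D_1,\dots,D_n)$ for the $L^2$-generators of the group $T_{t,x}\varphi=\varphi\circ\tau_{t,x}$. Let $\mathcal C^j$ be the space of bounded measurable functions whose realizations are of class $C^j$, with derivatives up to order $j$ bounded uniformly in $\omega$. Mollifying along the action shows that each $\mathcal C^j$ is dense in $L^2$. For a matrix, $|\cdot|$ is the operator norm.

**Assumption 2.2 (Regularity).** The matrices $\sigma,\tilde\sigma,H$, the vectors $b,\mathbf f$ and the scalars $V,c,d$ are bounded measurable functions on $\Omega$. Set $a=\sigma\sigma^*$ and $\tilde a=\tilde\sigma\tilde\sigma^*$.

- $H$ is antisymmetric, and $V$ and $\tilde\sigma$ are invariant under time translations.
- $V$ and the entries of $a,\tilde a,H$ belong to the domain of each $D_i$, and
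$$b_j=\tfrac12e^{2V}\sum_iD_i\big(e^{-2V}(a+H)_{ij}\big),\qquad c=e^{2V}\sum_iD_i\big(e^{-2V}(\tilde\sigma\mathbf f)_i\big).\tag{5}$$
- The realizations of $\sigma,b,c,DV$ are globally Lipschitz, and those of $d$ are continuous.

The Lipschitz constants are invariant functions of $\omega$. After discarding an invariant null set, they are therefore uniform in $\omega$. Since $V$ is bounded and $DV$ is Lipschitz, $DV$ is bounded.

**Assumption 2.3 (Control).** There are constants $0<m\le m'$ such that
$$m\tilde a\le a\le m'\tilde a,\qquad(HH^*)^{1/2}\le m'\tilde a.\tag{6}$$

Normalize $V$ so that $\pi=e^{-2V}\mu$ is a probability measure. Convergence in probability means the same for $\pi$ and for $\mu$. From now on $L^2=L^2(\Omega,\pi)$. Its inner product and norm, also for vector valued functions, are $(\cdot,\cdot)$ and $\|\cdot\|$. The operator $D_t$ is skew-adjoint on $L^2$.

Put $\nabla\varphi=\tilde\sigma^*D\varphi$. The operator $\tilde S=\frac12e^{2V}\sum_{i,j}D_i(e^{-2V}\tilde a_{ij}D_j)$ is symmetric on $\mathcal C^2$, and $\|\nabla\varphi\|^2=-2(\tilde S\varphi,\varphi)$. Hence $\nabla$ is closable on $\mathcal C^2$. We keep the symbol $\nabla$ for the closure and write $\mathbb H$ for its domain, with the graph norm. Then $N=\nabla^*\nabla$ is the Friedrichs extension of $-2\tilde S$. The test functions of [16] give the same closure, since both classes are dense in $\bigcap_i\operatorname{Dom}(D_i)$.

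**Assumption 2.4 (Ergodicity).** Every element of $\ker N$ is invariant under space translations.

These assumptions are in force throughout. The coefficients $A,C,U$ are defined in (18) below. We write $\check A,\check C,\check U$ for those of the time-reversed medium $\check\tau_{t,x}=\tau_{-t,x}$, which satisfies the same assumptions.

**Theorem 2.5.** *For all $x\in\mathbb R^n$, $T>0$ and bounded continuous $F:C([0,T];\mathbb R^n)\to\mathbb R$,*
$$\mathbb E\,F(X^{\varepsilon,\omega})\longrightarrow\mathbb E\,F(x+A^{1/2}B)\quad\text{in }\mu\text{-probability}.$$

Let $Q_t^{\varepsilon,\omega}=\int_0^t(\varepsilon^{-\beta}c+d)(r/\varepsilon^\alpha,X_r^{\varepsilon,\omega}/\varepsilon^\beta,\omega)\,\mathrm dr$. Solutions of (2) and (4) are understood as viscosity solutions that are bounded on bounded time intervals. They are given by the Feynman–Kac formula [4, 14].

**Theorem 2.6.** *Let $f$ be bounded and continuous, and let $(x,t)\in\mathbb R^n\times\mathbb R_+$. In $\mu$-probability:*

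1. *$\mathbb E\big[f(X_t^{\varepsilon,\omega})\exp Q_t^{\varepsilon,\omega}\big]\to e^{Ut}\,\mathbb E f(x+Ct+A^{1/2}B_t)$;*
2. *$z_{\varepsilon,\omega}(x,t)\to\bar z(x,t)$, where $\bar z$ solves (4) with coefficients $\check A,\check C,\check U$.*

*Both triples of coefficients depend on $(\alpha,\beta)$ only through the sign of $\alpha-2\beta$. They coincide if $\alpha\ne2\beta$.*

**Remark 2.7.** These are Theorems 2.5 and 2.6 of [16], with the same $A,C,U$ (Remark 4.5). We do not need the bounds on $D_ta$ and $D_tH$ in terms of $\tilde a$ assumed there. Three formulas of [16] need correcting.

(a) Formula (5) is the drift of the generator (3), on which the proofs of [16] rest. The expanded formula [16, (6)] transposes $H$, which is harmless, and omits the term containing $H\,DV$, which is not. For example, take $n=2$, $\Omega=\mathbb R/2\pi\mathbb Z$, $\tau_{t,x}\omega=\omega+x_1$, $\sigma=I$, $e^{-2V}=1+\frac12\cos$ and $H_{21}=\sin$. That formula then gives $b=(-V',\frac12\cos)$. The environment is ergodic with invariant law $\pi$, and $\pi(b_2)=1/8$, so the motion is ballistic.

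(b) The factor $\frac12$ in (4) is needed if $A$ is the covariance matrix.

(c) In [16], $z_{\varepsilon,\omega}$ is identified with the expectation in statement 1. For the initial value problem (2), the Feynman–Kac formula runs the coefficients backward in time. This matters only when $\alpha=2\beta$ (Remark 6.1), and we prove both statements.

## 3. Environment as seen from the particle

### 3.1. A normalization

**Lemma 3.1.** *After multiplying $\tilde\sigma$ by a positive constant, and dividing $\mathbf f$ by the same constant, there are $\delta>0$ and a measurable matrix field $M$ with*
$$\tfrac12(a+H)=\tilde\sigma M\tilde\sigma^*,\qquad|I-M|\le1-2\delta.$$

**Proof.** Since $H$ is normal, $|v\cdot Hw|^2\le(v\cdot(HH^*)^{1/2}v)(w\cdot(HH^*)^{1/2}w)$. So (6) gives
$$\tfrac12|v\cdot(a+H)w|\le m'|\tilde\sigma^*v|\,|\tilde\sigma^*w|,\qquad\tfrac12v\cdot(a+H)v\ge\tfrac m2|\tilde\sigma^*v|^2.$$
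Thus $\frac12(a+H)=\tilde\sigma M_0\tilde\sigma^*$ for a unique matrix $M_0$ that preserves the range of $\tilde\sigma^*$ and equals $m'I$ on its orthogonal complement. This matrix is measurable, since it can be expressed through the pseudo-inverse of $\tilde\sigma$. It satisfies $|M_0|\le m'$ and $w\cdot M_0w\ge\frac m2|w|^2$. For $r=m/(2m'^2)$,
$$|w-rM_0w|^2\le(1-rm+r^2m'^2)|w|^2=\Big(1-\frac{m^2}{4m'^2}\Big)|w|^2.$$
Take $M=rM_0$ and replace $\tilde\sigma$ by $r^{-1/2}\tilde\sigma$. □

We adopt this normalization and put $S=M+M^*$. Then $S$ is positive definite and $a=\tilde\sigma S\tilde\sigma^*$. Integrating (5) by parts gives, for $\psi\in\mathcal C^1$ and $\zeta\in\mathbb R^n$,
$$\pi(\psi\,\zeta\cdot b)=-\pi(\nabla\psi\cdot M\tilde\sigma^*\zeta),\qquad\pi(\psi c)=-\pi(\nabla\psi\cdot\mathbf f).\tag{7}$$
Let $L\varphi=\frac12\operatorname{trace}(aD^2\varphi)+b\cdot D\varphi$. Apply (7) to the functions $\psi D_j\varphi$ and use $\operatorname{trace}(HD^2\varphi)=0$. This gives $(L\varphi,\psi)=-(M\nabla\varphi,\nabla\psi)$ for $\varphi,\psi\in\mathcal C^2$.

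### 3.2. The weighted semigroup

Write $\eta=\varepsilon^\beta$. Let $X=X^{\varepsilon,\omega}$ start from $0$, and put $Q=Q^{\varepsilon,\omega}$ and $Y_t=\tau_{t/\varepsilon^\alpha,X_t/\eta}\,\omega$. For $\zeta\in\mathbb R^n$, $q\in\{0,1\}$ and $\varphi\in\mathcal C^0$, define
$$P_t\varphi(\omega)=P_t^{\zeta,q}\varphi(\omega)=\mathbb E\big[e^{\zeta\cdot X_t+qQ_t}\varphi(Y_t)\big].\tag{8}$$
Solutions of Lipschitz SDEs depend continuously on their starting point, so $P_t$ preserves $\mathcal C^0$. The Markov property gives $P_{t+s}=P_tP_s$. It also gives, for $0=t_0<\dots<t_l$,
$$\mathbb E\exp\sum_{j=1}^l\zeta_j\cdot(X_{t_j}-X_{t_{j-1}})=P_{t_1}^{\zeta_1,0}P_{t_2-t_1}^{\zeta_2,0}\cdots P_{t_l-t_{l-1}}^{\zeta_l,0}1.\tag{9}$$

Introduce the bounded fields
$$p=\tilde\sigma^*\zeta,\qquad g=-Mp-q\mathbf f,\qquad h=g+Sp,\qquad k=\tfrac12p\cdot Sp+qd.\tag{10}$$
The differential operator attached to (8) by Itô's formula is
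$$G\varphi=\varepsilon^{-\alpha}D_t\varphi+\eta^{-2}L\varphi+\eta^{-1}\big(Sp\cdot\nabla\varphi+(\zeta\cdot b+qc)\varphi\big)+k\varphi.$$
By (7), $((\zeta\cdot b+qc)\varphi,\psi)=\pi(g\cdot\nabla(\varphi\psi))$. Therefore, for $\varphi,\psi\in\mathcal C^2$,
$$(G\varphi,\psi)=-\varepsilon^{-\alpha}(\varphi,D_t\psi)-\eta^{-2}(M\nabla\varphi,\nabla\psi)+\eta^{-1}(g\varphi,\nabla\psi)+\eta^{-1}(h\cdot\nabla\varphi,\psi)+(k\varphi,\psi).$$
For $\lambda>0$, set
$$J\varphi=\begin{pmatrix}\lambda^{1/2}\varphi\\ \eta^{-1}\nabla\varphi\end{pmatrix},\qquad\mathcal K=\begin{pmatrix}\lambda^{-1}k&\lambda^{-1/2}h^*\\ \lambda^{-1/2}g&I-M\end{pmatrix}.\tag{11}$$
The previous identity becomes
$$((\lambda-G)\varphi,\psi)=((I-\mathcal K)J\varphi,J\psi)+\varepsilon^{-\alpha}(\varphi,D_t\psi).\tag{12}$$
The matrix $\mathcal K$ does not depend on $\varepsilon$. By Lemma 3.1 there is a constant $C_0$, depending only on $\delta$ and the sup norms of the coefficients, such that
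$$|\mathcal K|\le1-\delta\quad\text{whenever}\quad\lambda\ge\lambda_0:=C_0(1+|\zeta|^2).\tag{13}$$

**Proposition 3.2.** (i) *$\|P_t\varphi\|\le e^{\lambda_0t}\|\varphi\|$ for $\varphi\in\mathcal C^0$. In particular, $P_t$ extends to $L^2$.*

(ii) *For $\lambda>\lambda_0$, the function $u_\varepsilon=\int_0^\infty e^{-\lambda t}P_t1\,\mathrm dt$ belongs to $\mathbb H$, and*
$$((I-\mathcal K)Ju_\varepsilon,J\psi)+\varepsilon^{-\alpha}(u_\varepsilon,D_t\psi)=(1,\psi)\qquad\text{for all }\psi\in\mathcal C^2.\tag{14}$$

Both claims would follow at once from (12) if $P_t$ preserved $\mathcal C^2$. To justify them we add viscosity and use the classical Schauder theorem [10, Chapter IV, Theorem 5.1], in the following form.

*Let $\mathcal A$ be a uniformly elliptic second order operator on $\mathbb R^{1+n}$ with bounded Lipschitz coefficients, and let $v_0\in C_b^3$. Then $\partial_tv=\mathcal Av$, $v(0)=v_0$ has a solution for which $v$, $\partial_tv$ and the space derivatives up to order two are continuous and bounded on $[0,T]\times\mathbb R^{1+n}$. The bound depends only on $n$, $T$, the ellipticity constant and the norms of the data.*

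**Proof of Proposition 3.2.** Here $\varepsilon$ is fixed. The operator $\Delta=D_t^2+\sum_i(D_i^2-2(D_iV)D_i)$ is symmetric and nonpositive on $\mathcal C^2\subset L^2$. For $\nu>0$, let $d_\nu$ be a mollification of $d$ at scale $\nu$. Let $G_\nu$ be $G+\nu\Delta$ with $d$ replaced by $d_\nu$. The corresponding matrix $\mathcal K_\nu$ still satisfies (13).

Let $B'$ be a Brownian motion in $\mathbb R^{1+n}$ independent of $B$. Starting from $(0,0)$, solve
$$\begin{aligned}\mathrm dZ_t&=(\varepsilon^{-\alpha},\ \eta^{-2}b-2\nu DV)\,\mathrm dt+(0,\ \eta^{-1}\sigma\,\mathrm dB_t)+\sqrt{2\nu}\,\mathrm dB_t',\\ \mathrm d\ell_t&=\big(\eta^{-1}(\zeta\cdot b+qc)+qd_\nu\big)\,\mathrm dt+\zeta\cdot\sigma\,\mathrm dB_t,\end{aligned}$$
with the coefficients evaluated at $\tau_{Z_t}\omega$. For $\varphi\in\mathcal C^3$, put $v_t^\nu(\omega)=\mathbb E[e^{\ell_t}\varphi(\tau_{Z_t}\omega)]$.

As $\nu\to0$, Gronwall's lemma shows that $Z_t\to(t/\varepsilon^\alpha,X_t/\eta)$ in probability, locally uniformly in $t$. Hence $\ell_t\to\zeta\cdot X_t+qQ_t$ in probability. The exponential moments of $\ell_t$ are bounded uniformly in $\omega$ and $\nu$. Thus $v_t^\nu\to P_t\varphi$ pointwise and boundedly on $\Omega$.

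Along each orbit of $\tau$, the Schauder theorem applies to $G_\nu$, with constants independent of $\omega$. Itô's formula identifies its solution with $(t,z)\mapsto v_t^\nu(\tau_z\omega)$. So $v_t^\nu\in\mathcal C^2$ and $\partial_tv_t^\nu=G_\nu v_t^\nu$ in $L^2$.

Use (12) and (13) with $\lambda=\lambda_0$, together with $(v_t^\nu,D_tv_t^\nu)=0$ and $(\Delta v_t^\nu,v_t^\nu)\le0$. They give
$$\tfrac12\partial_t\|v_t^\nu\|^2\le\lambda_0\|v_t^\nu\|^2-\delta\eta^{-2}\|\nabla v_t^\nu\|^2,$$
and hence
$$e^{-2\lambda_0t}\|v_t^\nu\|^2+2\delta\eta^{-2}\int_0^te^{-2\lambda_0r}\|\nabla v_r^\nu\|^2\,\mathrm dr\le\|\varphi\|^2.\tag{15}$$
Letting $\nu\to0$ proves (i) for $\varphi\in\mathcal C^3$. Any $\varphi\in\mathcal C^0$ is the bounded pointwise limit of its mollifications, so (i) holds in general.

Now take $\varphi=1$ and $\lambda>\lambda_0$. By (15) and the Cauchy–Schwarz inequality, $u^\nu=\int_0^\infty e^{-\lambda t}v_t^\nu\,\mathrm dt$ is bounded in $\mathbb H$, uniformly in $\nu$. It converges to $u_\varepsilon$ in $L^2$, and therefore weakly in $\mathbb H$. Integrating $-\partial_t\big[e^{-\lambda t}(v_t^\nu,\psi)\big]$ over $t\ge0$ and using (12) gives
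$$(1,\psi)=((I-\mathcal K_\nu)Ju^\nu,J\psi)+\varepsilon^{-\alpha}(u^\nu,D_t\psi)-\nu(u^\nu,\Delta\psi).$$
Since $\mathcal K_\nu\to\mathcal K$ pointwise and boundedly, (14) follows as $\nu\to0$. □

## 4. Resolvent equation

### 4.1. Setup and effective coefficients

In this section $L^2$ is complexified. The unitary group $T_{t,0}$ preserves $\mathcal C^2$ and commutes with $\nabla$, because $V$ and $\tilde\sigma$ are independent of time. It therefore commutes with $N$. The spectral theorem gives a projection valued measure $E$ on $[0,\infty)\times\mathbb R$ with
$$N=\int x\,E(\mathrm dx,\mathrm dy),\qquad D_t=\int\mathrm iy\,E(\mathrm dx,\mathrm dy).$$
We write $\theta(E)=\int\theta\,\mathrm dE$ for a Borel function $\theta$.

By Assumption 2.4 and the ergodicity of $\tau$, the space $\ker N\cap\ker D_t$ consists of the constants. Thus $E(\{(0,0)\})\varphi=\pi(\varphi)$.

Let $\nabla=WN^{1/2}$ be the polar decomposition of $\nabla$. The operator $W:L^2\to(L^2)^n$ vanishes on $\ker N$ and is isometric on $(\ker N)^\perp$.

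Set $\gamma(0,y)=0$ and, for $x>0$,
$$\gamma(x,y)=\begin{cases}1&\text{if }\alpha<2\beta,\\ x/(x-\mathrm iy)&\text{if }\alpha=2\beta,\\ \mathbf 1_{\{y=0\}}&\text{if }\alpha>2\beta.\end{cases}\tag{16}$$
The operator $\Gamma=W\gamma(E)W^*$ has norm at most one. It preserves real functions, because $\gamma(x,-y)=\overline{\gamma(x,y)}$. By Lemma 3.1, for each $g\in(L^2)^n$ the equation
$$v=\Gamma\big((I-M)v+g\big)\tag{17}$$
has a unique solution, which we denote by $v=Rg$. Put $w_\zeta=\tilde\sigma^*\zeta-RM\tilde\sigma^*\zeta$ and $w'=-R\mathbf f$. The effective coefficients are defined by
$$\zeta\cdot A\zeta=(w_\zeta,Sw_\zeta),\qquad C\cdot\zeta=(w_\zeta,Sw'),\qquad U=\tfrac12(w',Sw')+\pi(d),\tag{18}$$
with $A$ symmetric. The matrix $A$ is nonnegative since $S$ is.

**Lemma 4.1.** *With the notation (10),*
$$\Lambda(\zeta,q):=\pi(k+h\cdot Rg)=\tfrac12\zeta\cdot A\zeta+q\,(C\cdot\zeta+U).$$

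**Proof.** Let $v=Rg$ and $F=(I-M)v+g$, so that $v=\Gamma F$. We have $\operatorname{Re}\gamma=|\gamma|^2$, and $W$ is isometric on the range of $\gamma(E)$. Hence $(v,F)=\|v\|^2$, that is, $(v,g)=\frac12(v,Sv)$. Since $h=g+Sp$, it follows that
$$\pi(k+h\cdot v)=\tfrac12(p+v,S(p+v))+q\,\pi(d).$$
Finally, $p+v=w_\zeta+qw'$ and $q^2=q$. □

### 4.2. The equation with $\mathcal K=0$

Fix $\lambda>0$ and define
$$\gamma_\varepsilon(x,y)=\frac1{\lambda\eta^2+x-\mathrm i\varepsilon^{2\beta-\alpha}y}\begin{pmatrix}\lambda\eta^2&\eta\sqrt{\lambda x}\\ \eta\sqrt{\lambda x}&x\end{pmatrix},\qquad\Gamma_\varepsilon=\begin{pmatrix}I&0\\0&W\end{pmatrix}\gamma_\varepsilon(E)\begin{pmatrix}I&0\\0&W^*\end{pmatrix}.$$

**Lemma 4.2.** (i) *Let $F=(F_0,F_1)\in L^2\times(L^2)^n$. If $u\in\mathbb H$ satisfies*
$$(Ju,J\psi)+\varepsilon^{-\alpha}(u,D_t\psi)=(F,J\psi)\qquad\text{for all }\psi\in\mathcal C^2,\tag{19}$$
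*then $Ju=\Gamma_\varepsilon F$.*

(ii) *$\|\Gamma_\varepsilon\|\le1$, and $\Gamma_\varepsilon F\to\Gamma_0F:=(\pi(F_0),\Gamma F_1)$ in norm as $\varepsilon\to0$, for every $F$.*

**Proof.** (i) For $\rho\in C_c^\infty(\mathbb R)$, put $\psi_\rho=\int\rho(t)T_{t,0}\psi\,\mathrm dt$. The map $\psi\mapsto\psi_\rho$ preserves $\mathcal C^2$. Both $\psi\mapsto\psi_\rho$ and $\psi\mapsto D_t\psi_\rho$ are bounded on $\mathbb H$. So (19) holds for $\psi_\rho$ whenever $\psi\in\mathbb H$. Letting $\rho$ tend to the Dirac mass extends (19) to all $\psi\in\mathbb H\cap\operatorname{Dom}(D_t)$.

In particular, (19) holds for $\psi$ in the range of $E(\mathcal B)$, for any bounded Borel set $\mathcal B$. This says that
$$\big(\lambda+\eta^{-2}N-\varepsilon^{-\alpha}D_t\big)E(\mathcal B)u=\lambda^{1/2}E(\mathcal B)F_0+\eta^{-1}N^{1/2}E(\mathcal B)W^*F_1.$$
Divide by $\lambda+\eta^{-2}x-\mathrm i\varepsilon^{-\alpha}y$ and let $\mathcal B$ increase to the whole half-plane. Substituting the result in $Ju=(\lambda^{1/2}u,\eta^{-1}WN^{1/2}u)$ gives $Ju=\Gamma_\varepsilon F$.

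(ii) The matrix in the numerator of $\gamma_\varepsilon$ is symmetric, of rank one and of trace $\lambda\eta^2+x$. So $|\gamma_\varepsilon|\le1$. For $x>0$,
$$\gamma_\varepsilon(x,y)\to\operatorname{diag}(0,\gamma(x,y)).$$
For $x=0$,
$$\gamma_\varepsilon(0,y)=\operatorname{diag}\Big(\frac\lambda{\lambda-\mathrm i\varepsilon^{-\alpha}y},0\Big)\to\operatorname{diag}(\mathbf 1_{\{y=0\}},0).$$
By dominated convergence, $\gamma_\varepsilon(E)$ converges strongly to $\operatorname{diag}\big(E(\{(0,0)\}),\gamma(E)\big)$. □

### 4.3. Convergence of the solution

**Proposition 4.3.** *Let $\lambda>\lambda_0$ and $\Lambda=\Lambda(\zeta,q)$. Then $(\lambda-\Lambda)u_\varepsilon\to1$ in $L^2$.*

**Proof.** Let $e=(\lambda^{-1/2},0)$ and $\Phi_\varepsilon=Ju_\varepsilon$. Equation (14) is (19) with $F=\mathcal K\Phi_\varepsilon+e$. Hence
$$\Phi_\varepsilon=\Gamma_\varepsilon(\mathcal K\Phi_\varepsilon+e).$$
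By (13), the equation $\Phi_0=\Gamma_0(\mathcal K\Phi_0+e)$ has a unique solution. Subtracting the two equations gives
$$\delta\,\|\Phi_\varepsilon-\Phi_0\|\le\|(\Gamma_\varepsilon-\Gamma_0)(\mathcal K\Phi_0+e)\|\longrightarrow0.\tag{20}$$
Write $\Phi_0=(\lambda^{1/2}\bar u,\bar v)$. Then $u_\varepsilon\to\bar u$, and the two rows of the equation for $\Phi_0$ read
$$\lambda\bar u=\pi(k\bar u+h\cdot\bar v)+1,\qquad\bar v=\Gamma\big((I-M)\bar v+g\bar u\big).$$
The first shows that $\bar u$ is a constant. The second then gives $\bar v=\bar u\,Rg$. Substituting in the first yields $(\lambda-\Lambda)\bar u=1$. □

**Corollary 4.4.** *For every $t\ge0$, $P_t^{\zeta,q}1\to e^{t\Lambda(\zeta,q)}$ in $L^2$ as $\varepsilon\to0$.*

**Proof.** Fix $\lambda>\lambda_0$. Put $\varphi_t=e^{-\lambda t}P_t1$ and $r_\varepsilon=(\lambda-\Lambda)u_\varepsilon-1$. The semigroup property gives $e^{-\lambda t}P_tu_\varepsilon=u_\varepsilon-\int_0^t\varphi_s\,\mathrm ds$. Multiplying by $\lambda-\Lambda$, we obtain
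$$\varphi_t=1-(\lambda-\Lambda)\int_0^t\varphi_s\,\mathrm ds+\big(r_\varepsilon-e^{-\lambda t}P_tr_\varepsilon\big).$$
The last term has norm at most $2\|r_\varepsilon\|$, by Proposition 3.2(i). Gronwall's lemma gives
$$\|\varphi_t-e^{-(\lambda-\Lambda)t}\|\le2\|r_\varepsilon\|\,e^{|\lambda-\Lambda|t}\to0.\qquad\square$$

**Remark 4.5.** This remark is not needed for the proofs. It checks that (18) agrees with [16, (49)–(50)]. Those formulas are expressed through the correctors $\chi\in\mathbb H$ that solve
$$\eta^2(\chi,\psi)+(M\nabla\chi,\nabla\psi)+\varepsilon^{2\beta-\alpha}(\chi,D_t\psi)=(g,\nabla\psi).$$
Lemma 4.2(i), with $\lambda=1$ and $u=\eta\chi$, gives $(\eta\chi,\nabla\chi)=\Gamma_\varepsilon\big(0,(I-M)\nabla\chi+g\big)$. As in (20), it follows that $\nabla\chi\to Rg$. Since $a=\tilde\sigma S\tilde\sigma^*$,
$$\|\sigma^*(\zeta+D\chi)\|^2=(p+\nabla\chi,S(p+\nabla\chi))\longrightarrow\big(w_\zeta+qw',S(w_\zeta+qw')\big),$$
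where $\sigma^*D$ is extended to $\mathbb H$ by continuity. Expanding both sides in $\zeta$ and $q$ identifies the two sets of formulas.

## 5. Invariance principle

We use the continuity theorem for Laplace transforms in the following form.

**Lemma 5.1.** *Let $\nu_\varepsilon^\omega$ be random finite measures on $\mathbb R^l$, and let $\nu$ be a deterministic one. Suppose that $\int e^{\zeta\cdot y}\nu_\varepsilon^\omega(\mathrm dy)\to\int e^{\zeta\cdot y}\nu(\mathrm dy)<\infty$ in probability for every $\zeta\in\mathbb R^l$. Then $\int F\,\mathrm d\nu_\varepsilon^\omega\to\int F\,\mathrm d\nu$ in probability for every bounded continuous $F$.*

**Proof.** Every sequence $\varepsilon\to0$ has a subsequence along which, for almost every $\omega$, the transforms converge at all rational $\zeta$. For such $\omega$, the measures are tight with bounded mass, and every exponential is uniformly integrable. Any weak limit point has the same transform as $\nu$ at rational points. By continuity the transforms agree everywhere, so the limit point is $\nu$. □

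**Proof of Theorem 2.5.** The process started at $x$ in the medium $\omega$ equals $x$ plus the process started at $0$ in the medium $\tau_{0,x/\eta}\omega$. Since $\mu$ is invariant, we may take $x=0$.

*Finite-dimensional distributions.* If $\varphi_\varepsilon$ tends to a constant $\bar\varphi$ in $L^2$, then Proposition 3.2(i) and Corollary 4.4 give $P_t^{\zeta,0}\varphi_\varepsilon\to\bar\varphi\,e^{t\zeta\cdot A\zeta/2}$. By induction, (9) converges in $L^2$ to
$$\exp\Big(\tfrac12\sum_j(t_j-t_{j-1})\,\zeta_j\cdot A\zeta_j\Big).$$
By Lemma 5.1, the theorem holds for every $F$ that depends on finitely many times.

*Tightness.* Write $\mathbb E_\pi=\int\mathbb E[\,\cdot\,]\,\mathrm d\pi$. For $s<t\le T$, Proposition 3.2(i) gives
$$\mathbb E_\pi e^{\zeta\cdot(X_t-X_s)}=\pi\big(P_s^{0,0}P_{t-s}^{\zeta,0}1\big)\le e^{C_0T+C_0|\zeta|^2(t-s)}.$$
Take $\zeta$ equal to $\pm(t-s)^{-1/2}$ times a coordinate vector, and use $y^4\le24(e^y+e^{-y})$. This yields $\mathbb E_\pi|X_t-X_s|^4\le C_T(t-s)^2$, uniformly in $\varepsilon$. By Kolmogorov's criterion, the laws of $X$ under $\pi\otimes\mathbb P$ are tight.

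*Conclusion.* Let $I_l$ be piecewise linear interpolation at the times $jT/l$. If $w_l\to w$ uniformly, then $I_lw_l\to w$ uniformly. Hence $F\circ I_l\to F$ uniformly on compact sets of paths. By tightness,
$$\lim_{l\to\infty}\ \sup_\varepsilon\ \mathbb E_\pi|F(X)-F(I_lX)|=0,$$
and the same holds for $A^{1/2}B$ in place of $X$. The theorem is already proved for each $F\circ I_l$, so it follows for $F$. □

## 6. Limit equation

**Proof of Theorem 2.6.** Consider the random finite measure $\nu_\varepsilon^\omega(\mathrm dy)=\mathbb E[e^{Q_t};X_t\in\mathrm dy]$, with $X_0=0$. Its Laplace transform at $\zeta$ is $P_t^{\zeta,1}1(\omega)$. By Corollary 4.4 and Lemma 4.1, this converges in probability to
$$\exp t\big(\tfrac12\zeta\cdot A\zeta+C\cdot\zeta+U\big).$$
This is the transform of $e^{Ut}$ times the law of $Ct+A^{1/2}B_t$. Apply Lemma 5.1 to the function $f(x+\cdot)$, and shift the medium by $\tau_{0,x/\eta}$. This proves statement 1.

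Let $\check\nu_\varepsilon^\omega$ be the same measure for the reversed medium. The Feynman–Kac formula for (2) uses, at time $r\in[0,t]$, the coefficients at time $t-r$. It therefore reads
$$z_{\varepsilon,\omega}(x,t)=\int f(x+y)\,\check\nu_\varepsilon^{\omega'}(\mathrm dy),\qquad\omega'=\tau_{t/\varepsilon^\alpha,x/\eta}\,\omega.$$
The variable $\omega'$ has law $\mu$. So statement 1, applied to $\check\tau$, gives
$$z_{\varepsilon,\omega}(x,t)\to e^{\check Ut}\,\mathbb Ef(x+\check Ct+\check A^{1/2}B_t)=\bar z(x,t)$$
in $\mu$-probability.

Finally, $\alpha$ and $\beta$ enter (18) only through the choice of case in (16). Reversing time changes $D_t$ into $-D_t$, and hence $\gamma(x,y)$ into $\gamma(x,-y)$. This has no effect when $\alpha\ne2\beta$. □

**Remark 6.1.** For $\alpha=2\beta$ the two triples can differ. Take $n=1$, $\Omega=\mathbb R/2\pi\mathbb Z$ and $\tau_{t,x}\omega=\omega+t+x$. Let $V=H=0$, $\tilde\sigma=1$, $\mathbf f=\sin$ and $a=2M=2(1+r\cos)$, with $r>0$ small. Lemma 4.1 gives $C=(\mathbf f,(R-R^*)M)$. Time reversal exchanges $R$ and $R^*$, so $\check C=-C$. Moreover $R1=R^*1=0$, $R=\Gamma+O(r)$ and $(\Gamma-\Gamma^*)\cos=-\sin$. Hence $C=-r/2+O(r^2)\ne0$.
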